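\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Classification of strongly outer actions \\ on bundles of UHF algebras}
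\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a countable group $G$ act amenably, with torsion-free stabilizers, on a compact metrizable space $X$. We show that strongly outer actions of $G$ on locally trivial bundles of UHF algebras over $X$ are strongly cocycle conjugate whenever the induced bundles over the homotopy quotient of $X$ are isomorphic. The converse holds if $G$ has a cocompact universal proper space. In particular, when the fibre is of infinite type or is the Jiang--Su algebra, the action on $X$ is a complete invariant. For groups with a finite classifying space, we also classify the actions up to cocycle conjugacy.
\end{abstract}

\section{Introduction}

In \cite{KM}, T. Katsura and H. Matui attached to each action of $\Z^2$ on a UHF algebra an element of a product of finite cyclic groups. They proved that it determines a uniformly outer action up to cocycle conjugacy. In this paper we carry their theorem over to non-simple algebras. The UHF algebra is replaced by a bundle of UHF algebras over a compact space $X$, the group is allowed to move the points of $X$, and amenability is required only of the action on $X$.

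The classification of actions on UHF algebras goes back to A. Kishimoto \cite{K1}, who treated $\Z$. After \cite{KM}, Matui \cite{M} proved that strongly outer $\Z^N$-actions on a UHF algebra of infinite type are unique. Further groups and algebras were treated by Matui and Y. Sato \cite{MS} and by G. Szab\'o \cite{S1}. M. Izumi \cite{I} proposed to classify actions by the associated bundles over the classifying space. For Kirchberg algebras this was carried out by Izumi and Matui \cite{IM}, R. Meyer \cite{Me}, and J. Gabe and Szab\'o \cite{GS2}. The strongest result known to us in the stably finite case is due to E. Gardella \cite{G2}. He classified amenable strongly outer actions of groups with the Haagerup property on unital \emph{simple} classifiable algebras by equivariant $KK$-theory and traces. He also proved that a torsion-free amenable group has a unique strongly outer action on each finite strongly self-absorbing algebra. For bundles, M. Forough and Gardella \cite{FG} obtained absorption theorems for actions which fix the base pointwise.

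Our setting is the following. A countable group $G$ acts amenably on a compact metrizable space $X$, with torsion-free stabilizers. This covers every action of a torsion-free amenable group, and also boundary actions of torsion-free hyperbolic groups. We do not assume freeness, minimality, finite dimension or the Haagerup property. An action $\alpha$ on a UHF bundle over $X$ gives a UHF bundle $T_\alpha$ over the homotopy quotient $X_G$. We prove that $T_\alpha$ determines a strongly outer action up to strong cocycle conjugacy. It is a complete invariant when $G$ has a cocompact universal proper space (Theorem \ref{main1}). When $G$ has a finite classifying space, we also determine which bundles belong to cocycle conjugate actions (Theorem \ref{main2}). If $X$ is a point and $G=\Z^2$, then $T_\alpha$ amounts to the invariant of \cite{KM}. When $X$ is a point, \cite{G2} already provides a complete $KK$-theoretic invariant for cocycle conjugacy; for every other $X$ the algebras are not simple. Two questions are left open in Remark \ref{limits}.

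The paper is organized as follows. Section 2 fixes notation and records the form of the Baum--Connes conjecture that we use. In Section 3 we prove a tracial Rohlin type theorem, uniformly over $X$. The use of Gaussian limits for uniform estimates of this kind is due to \cite{OAI}; see also \cite{G1}. Section 4 contains a cohomology vanishing theorem for the trace-kernel ideal. Working with this ideal is the strategy of C. Schafhauser \cite{Sc} and of \cite{CGS}, also followed in \cite{G2}. In Section 5 we define $T_\alpha$ and a difference class for equivariant homomorphisms. The latter is built on the mapping cone of the unit, as in the work of M. Dadarlat \cite{D}. This cone is rationally trivial, which is why no tracial data enter Theorem \ref{main1}. The main theorems are proved in Section 6 by an intertwining argument in the style of \cite{EK} and \cite{S2}.

\section{Preliminaries}

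Throughout the paper, $G$ is a countable discrete group acting on a compact metrizable space $X$. We assume that all stabilizers $G_x$ are torsion-free and that the action is amenable. Amenability means that for every finite $F\subset G$ and $\ep>0$ there is a finitely supported family $(m_k)_{k\in G}$ in $C(X)_+$ with
\begin{equation}\label{amenable}
\sum_km_k=1,\qquad \Bigl\lVert\sum_k\lvert g(m_k)-m_{gk}\rvert\Bigr\rVert<\ep\quad(g\in F).
\end{equation}
In particular each $G_x$ is amenable.

We write $\cZ$, $\cQ$ and $\cR$ for the Jiang--Su algebra, the universal UHF algebra and the hyperfinite II$_1$ factor. We fix a unital separable $C^*$-algebra $A$ such that
\[ A\otimes\cZ\cong A,\qquad A\otimes\cQ\cong\cQ. \]
Every UHF algebra is an example, and so is $\cZ$. Such an algebra is simple and nuclear and has a unique tracial state, in whose representation it generates $\cR$.

An \emph{$A$-bundle} is the section algebra $B$ of a locally trivial bundle over $X$ with fibre $A$, for instance $C(X)\otimes A$. It is $\cZ$-stable, since $\cZ$-stability passes to extensions \cite{TW}. The fibrewise trace is denoted by $\tau:B\to C(X)$. Actions on $A$-bundles are understood to extend the given action on $C(X)$, and homomorphisms between $C(X)$-algebras are understood to be $C(X)$-linear. This loses nothing, because any cocycle conjugacy restricts to a conjugacy of the actions on the centres.

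\begin{df}
Let $\alpha,\beta$ be actions of $G$ on $A$-bundles $B,C$.
\begin{enumerate}
\item $\alpha$ is \emph{strongly outer} if, for every $x\in X$ and $g\in G_x\setminus\{1\}$, the automorphism of the fibre $B_x$ induced by $\alpha_g$ has an outer extension to $\cR$.
\item $\alpha$ and $\beta$ are \emph{cocycle conjugate} if there are an isomorphism $\sigma:B\to C$ and unitaries $u_g\in C$ with $u_{gh}=u_g\beta_g(u_h)$ and $\sigma\circ\alpha_g=\Ad u_g\circ\beta_g\circ\sigma$. They are \emph{strongly cocycle conjugate} if one can arrange in addition that $u_g=\lim_nv_n\beta_g(v_n^*)$ for a sequence of unitaries $v_n\in C$.
\end{enumerate}
\end{df}

For a UHF fibre, (1) says that each stabilizer acts uniformly outerly on its fibre \cite{K2}.

From now on, $\beta$ is a strongly outer action on an $A$-bundle $C$. Put $C^\infty=\ell^\infty(\N,C)/c_0(C)$. We extend $\tau$ to a map $C^\infty\to C(X)^\infty$ and set
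\[ \lVert y\rVert_2=\lVert\tau(y^*y)\rVert^{1/2},\qquad J=\{y\in C^\infty\mid\lVert y\rVert_2=0\},\qquad M=C^\infty/J. \]
The action on these algebras is again called $\beta$. Passing to a fixed subsequence defines an equivariant endomorphism of $C^\infty$, $J$ and $M$, which we call a \emph{reindexing}.

We often use the following \emph{diagonal argument}. Suppose that countably many relations, in norm or in $\lVert\cdot\rVert_2$, are imposed on countably many bounded unknowns in $C^\infty$. If any finitely many of them can be satisfied with arbitrarily small error, then all can be satisfied exactly. It has two standard consequences.

First, by quasi-central, almost invariant approximate units \cite[Lemma 1.4]{Ka2}, for each separable subalgebra $S\subset C^\infty$ there is an invariant positive contraction $h$ with
\begin{equation}\label{unit}
h\in J\cap S',\qquad hy=y\quad(y\in S\cap J).
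\end{equation}
Multiplying a lift by $1-h$, we see that invariant self-adjoint elements of $M$ have invariant self-adjoint lifts.

Second, the unit ball of $M$ is $\lVert\cdot\rVert_2$-complete. So if $\tau$ is scalar-valued on a unital subalgebra of $M$, the inclusion extends to its tracial von Neumann completion $P$. Together with $C(X)$, it extends further to the algebra of bounded $\lVert\cdot\rVert_2$-continuous functions $X\to P$.

\bigskip

We write $KK(D,D')$ for Kasparov's group $KK^{G\ltimes X}(D,D')=\mathcal{R}KK^G(X;D,D')$ of $C(X)$-algebras with compatible $G$-actions \cite{Ka2}. If $D'$ is not separable, we take the inductive limit over its separable invariant $C(X)$-subalgebras. Let $E$ be a second countable locally compact model of the universal proper $G$-space. The next theorem combines J.-L. Tu's extension \cite{Tu} of the Higson--Kasparov theorem to amenable groupoids with results of Meyer and R. Nest.

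\begin{thm}[{\cite[Theorems 7.1, 8.5 and Section 9]{MN}}]\label{BC}
Let $D,D'$ be separable.
\begin{enumerate}
\item The natural map $KK(D,D')\to KK^{G\ltimes(X\times E)}(C_0(E,D),C_0(E,D'))$ is an isomorphism.
\item If $KK_*^{H\ltimes X}(D,D')=0$ for all finite subgroups $H\subset G$, then $KK_*(D,D')=0$.
\end{enumerate}
\end{thm}

For (2), recall that $D$ is equivalent to its tensor product with the source of the Dirac morphism, and that this source lies in the localizing subcategory generated by the algebras $C_0(G/H)$.

\section{The tracial Rohlin property}

Two subalgebras of $M$ are called \emph{independent} if they commute and $\tau(yy')=\tau(y)\tau(y')$ for $y$ in the first and $y'$ in the second.

\begin{lem}\label{indep}
Let $S\subset M$ be a separable subalgebra.
\begin{enumerate}
\item If $\ph:B\to M$ is a unital homomorphism from an $A$-bundle and $y\in M\cap\ph(B)'$, then $\tau(\ph(b)y)=\tau(b)\tau(y)$ for $b\in B$.
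\item Every separable subalgebra of $M\cap C'$ has a reindexing independent of $S$. There is a unital trace-preserving copy of $\cR$ independent of $S$.
\item For any finite partition of unity $(f_i)$ on $X$, there are projections $p_i\in M\cap S'$ with $\sum_ip_i=1$ and $\tau(p_i)=f_i$.
\item $K_1(M)=0$. Hence $K_0(J)\to K_0(C^\infty)$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume $y\geq0$. A character $\chi$ of $C(X)^\infty$ restricts on $C(X)$ to evaluation at some $x$. The positive trace $b\mapsto\chi(\tau(\ph(b)y))$ factors through $B_x$, which has a unique tracial state.

(2) The first assertion follows from (1) by taking a sufficiently fast subsequence. Apply it to a unital copy of $\cZ$ in $M\cap C'$ and complete.

(3) Take $L^\infty[0,1]\subset\cR$, and let $p_i(x)$ be the indicator of the interval from $\sum_{j<i}f_j(x)$ to $\sum_{j\leq i}f_j(x)$.

(4) Let $v\in M_n(M)$ be a unitary, and let $z\in\cR$ be a Haar unitary independent of its entries. Every non-zero power of $vz$ has trace zero. So the functional calculus of $vz$ extends to $L^\infty(\T)$, and both $vz$ and $z$ are exponentials.
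\end{proof}

\begin{thm}\label{Bernoulli}
There is a non-atomic probability measure $\nu$ on $\T$ with the following property. For any separable $S\subset M$, the Bernoulli shift on $L^\infty(\T^G,\nu^G)$ embeds unitally and equivariantly in $M\cap S'$, and $\tau$ restricts to the integral.
\end{thm}
\begin{proof}
We first find a self-adjoint contraction $a\in M\cap C'$ such that
\begin{equation}\label{orth}
\tau(a)=0,\qquad \tau(a\beta_g(a))=\delta_{g,1}\quad(g\in G).
\end{equation}
Fix finite sets $F\subset G\setminus\{1\}$ and $\Sigma\subset C$, and $\ep>0$. For each $x\in X$ there is a self-adjoint contraction $a_x\in C$ for which
\begin{equation}\label{local}
\tau(a_x^2)>1-\ep,\quad \tau(\lvert[a_x,c]\rvert^2)<\ep,\quad \lvert\tau(a_x\beta_g(a_x))\rvert<\ep\qquad(c\in\Sigma,\ g\in F)
\end{equation}
hold at the point $x$. Indeed, by Ocneanu's theorem \cite{O}, the outer action of $G_x$ on $\cR$ is cocycle conjugate to the infinite tensor power of the Bernoulli shift on $\bigotimes_{G_x}M_2$. So there is a central sequence of symmetries which are asymptotically orthogonal to their translates. Kaplansky's density theorem now gives \eqref{local} for $g\in F\cap G_x$. To handle the other $g\in F$, multiply by a bump function at $x$ whose support is disjoint from its translates under $F\setminus G_x$.

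The inequalities persist near $x$. Hence there are self-adjoint contractions $a_1,\dots,a_r$ and a partition of unity $(f_i)$ such that $a_i$ satisfies \eqref{local} on the support of $f_i$. Take $p_i\in M\cap C'$ from Lemma \ref{indep} (3). Choose successively symmetries $s_i$ of trace zero, with $s_i$ independent of the invariant algebra generated by $C$, all $p_j$ and $s_1,\dots,s_{i-1}$. Put $a=\sum_ia_ip_is_i$. Then $\tau(a)=0$, $\tau(a^2)\geq1-\ep$ and $\tau(\lvert[a,c]\rvert^2)\leq\ep$. In $\tau(a\beta_g(a))$, a term with two different indices vanishes because of the symmetry with the larger index. By Lemma \ref{indep} (1),
\[ \lvert\tau(a\beta_g(a))\rvert\leq\sum_i\lvert\tau(a_i\beta_g(a_i))\rvert\,\lvert\tau(p_is_i\beta_g(p_is_i))\rvert\leq\sum_i\lvert\tau(a_i\beta_g(a_i))\rvert f_i\leq\ep \]
for $g\in F$. The diagonal argument gives \eqref{orth}.

Next take reindexings $b_1,\dots,b_m$ of $a$ such that the invariant algebra generated by each is independent of the one generated by its predecessors. Put $w_m=\exp(im^{-1/2}\sum_jb_j)$. Let $g_1,\dots,g_k\in G$ and $n_1,\dots,n_k\in\Z$, and set $\xi=\sum_ln_l\delta_{g_l}\in\ell^2(G)$. Independence, Taylor expansion and \eqref{orth} give
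\[ \tau\Bigl(\prod_l\beta_{g_l}(w_m)^{n_l}\Bigr)=\prod_{j=1}^m\Bigl(1-\frac{\lVert\xi\rVert^2}{2m}+O(m^{-3/2})\Bigr)\longrightarrow e^{-\lVert\xi\rVert^2/2} \]
in norm. The limits are the joint moments of $(e^{i\zeta_g})_{g\in G}$, where the $\zeta_g$ are independent standard Gaussian variables. The diagonal argument produces a unitary in $M\cap C'$ whose translates have exactly these moments. Since $\tau$ is faithful on $M$, they commute and generate the required Bernoulli shift. A reindexing makes them commute with $S$.
\end{proof}

\begin{cor}\label{tracial}
Let $\alpha$ be an action on an $A$-bundle $B$.
\begin{enumerate}
\item For any separable $S\subset M$, there is a unital copy of $\cQ$ in $M\cap S'$ consisting of invariant elements.
\item For any unital homomorphism $\ph:B\to M$, there is a product $v$ of two symmetries such that $\Ad v\circ\ph$ is equivariant.
\item Any two equivariant unital homomorphisms $B\to M$ are conjugate by a product of two invariant symmetries.
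\end{enumerate}
\end{cor}
\begin{proof}
We first show that any two unital homomorphisms $\ph,\psi:B\to M$ are conjugate by a product $s_1s_2$ of symmetries. Choose a partition of unity $(f_i)$ such that $B$ is trivial over the support $K_i$ of $f_i$. Take $p_i$ as in Lemma \ref{indep} (3), commuting with $\ph(B)$ and $\psi(B)$. Then $p_i\ph$ and $p_i\psi$ factor through $C(K_i)\otimes A$ and agree on $C(K_i)$. Their restrictions to $A$ extend to $\cR$, by Lemma \ref{indep} (1). Let $\rho:\cR\to M$ commute with all these elements. Given a full matrix subalgebra of $\cR$, the tensor flips are symmetries in $p_iMp_i$ which exchange, on that subalgebra, $p_i\ph$ with $p_i\rho$ and $p_i\rho$ with $p_i\psi$. We sum over $i$ and apply the diagonal argument.

Now let $S$ be separable and invariant, and let $(m_k)$ satisfy \eqref{amenable}. The Bernoulli shift in $M\cap S'$ carries independent standard exponential variables $\eta_k$ with $\beta_g(\eta_k)=\eta_{gk}$. We use the well-known coupling by exponential clocks. For a finitely supported probability vector $m$, the ratio $\eta_l/m_l$ is smallest at $l=k$ with probability $m_k$. Two vectors $m,m'$ which are positive at $k$ both select $k$ with probability
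\[ \Bigl(\sum_l\max\{m_l/m_k,\,m'_l/m'_k\}\Bigr)^{-1}\geq\frac{\min\{m_k,m_k'\}}{\sum_l\max\{m_l,m_l'\}}. \]
So they select different indices with probability at most $\lVert m-m'\rVert_1$. Let $e_k(x)$ be the event that $(m_l(x))_l$ selects $k$. This defines projections $e_k\in M\cap S'$ with sum $1$, and $\tau(1-\sum_k\beta_g(e_k)e_{gk})\leq\ep$ for $g\in F$. For contractions $y_k\in S$ it follows that
\[ \Bigl\lVert\beta_g\Bigl(\sum_ky_ke_k\Bigr)-\sum_k\beta_g(y_k)e_{gk}\Bigr\rVert_2\leq2\sqrt\ep\qquad(g\in F). \]
Thus $\Theta(y)=\sum_k\beta_k(y)e_k$ is multiplicative and $*$-preserving on $S$, and its values are almost invariant.

For (1), take a copy of $\cQ\subset\cR$ commuting with all translates of the given set, include both in $S$, and apply $\Theta$. For (2), the homomorphism $b\mapsto\sum_k\beta_k(\ph(\alpha_k^{-1}(b)))e_k$ is almost equivariant, and it has the form $\Ad(s_1s_2)\circ\ph$ by the first paragraph. For (3), if $\ph$ and $\psi=\Ad(s_1s_2)\circ\ph$ are equivariant, then also $\psi=\Ad(\Theta(s_1)\Theta(s_2))\circ\ph$. In each case the diagonal argument finishes the proof.
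\end{proof}

\section{Cohomology vanishing}

In this section $B$ is either an $A$-bundle or $C(X)$, with an action $\alpha$. Let $D$ be a separable $C(X)$-algebra with a compatible action. A \emph{module} over $D$ is a countably generated $G$-Hilbert $D$-module with a unital equivariant $C(X)$-linear left action of $B$. Elements of $KK(B,D)$, and likewise homotopies, are given by cycles $(\cE_0,\cE_1,T)$. Here the $\cE_i$ are modules, $T:\cE_0\to\cE_1$ is unitary modulo compact operators, and $Tb-bT$ and $g(T)-T$ are compact. The \emph{index} of the class is the Fredholm index of $T$ in $K_0(D)$.

We say that an operator $W$ \emph{almost intertwines} if $\lVert Wb-bW\rVert$ and $\lVert g(W)-W\rVert$ are smaller than a prescribed number for $b$ and $g$ in prescribed finite sets. Statements using this phrase are asserted for every such prescription.

Let $L^2(B)$ be the Hilbert $C(X)$-module defined by $\tau$, and put
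\[ \cH_D=\ell^2(G\times\N)\otimes L^2(B)\otimes_{C(X)}D \]
with the diagonal action. It contains $\ell^2(D)$ as a direct summand of Hilbert modules. So $\cE\oplus\cH_D\cong\ell^2(D)$ as Hilbert modules for every $\cE$, by Kasparov's stabilization theorem. We shall use the following consequence of the six-term sequence. If an operator on $\ell^2(D)$ is unitary modulo an ideal and has index zero in the $K_0$-group of that ideal, then its direct sum with finitely many copies of the identity is congruent to a unitary.

\begin{lem}\label{absorb}
For any module $\cF$ over $D$, there is an almost intertwining unitary $\cF\oplus\cH_D\to\cH_D$.
\end{lem}
\begin{proof}
Put $\mathcal L=\ell^2(\N)\otimes L^2(B)\otimes_{C(X)}D$. Let $(f_i)$ be a partition of unity subordinate to a finite trivializing open cover $(U_i)$. The fibre of $B$ is nuclear and acts unitally on $C_0(U_i)\cF$. On $C_0(U_i)\mathcal L$ it acts by a faithful Hilbert space representation of infinite multiplicity, tensored with $1$. By Kasparov's Voiculescu theorem \cite[Theorem 6]{Ka1}, there are adjointable isometries $V_i:C_0(U_i)\cF\to C_0(U_i)\mathcal L$ which almost commute with any given finite subset of the fibre. Then $V=(V_if_i^{1/2})_i$ is an isometry from $\cF$ to $\bigoplus_i\mathcal L\cong\mathcal L$ which almost commutes with a given finite subset of $B$.

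If we choose first $(m_k)$ as in \eqref{amenable} and then $V$, the operator
\[ \xi\mapsto\sum_k\delta_k\otimes m_k^{1/2}k(V)\xi \]
is an almost intertwining adjointable isometry into $\cH_D$. Let $W$ be such an isometry for $\cF'=\bigoplus_\N\cF$, and let $s:\cF\oplus\cF'\to\cF'$ be the shift. The required unitary is $(\xi,\eta)\mapsto Ws(\xi,W^*\eta)+(1-WW^*)\eta$.
\end{proof}

The next lemma is a $C(X)$-linear version of the stable uniqueness theorem of \cite{L2,DE,GS1}. We need only an approximate form, which has a short proof.

\begin{lem}\label{stable}
If $(\cE_0,\cE_1,T)$ is zero in $KK(B,D)$, then there is an almost intertwining unitary $\cE_0\oplus\cH_D\to\cE_1\oplus\cH_D$ which differs from $T\oplus1$ by a compact operator.
\end{lem}
\begin{proof}
Take a homotopy to the zero cycle and add copies of $\cH_{D[0,1]}$ to both modules. The index is zero, so we can make the operator unitary by a compact perturbation. We identify both Hilbert modules with $C([0,1],H)$, where $H=\ell^2(D)$, so that this unitary is $1$. We obtain two module structures $a_t,b_t$ on $H$ for each $t$, and $a_1$ is isomorphic to $b_1$ by a unitary in $1+\K(H)$. By Lemma \ref{absorb}, it suffices to find a module $\cF$ and an almost intertwining unitary $a_0\oplus\cF\to b_0\oplus\cF$ of the form $1+\text{compact}$.

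An element of $B$ acts by strictly continuous families of operators $x^a(t)$ and $x^b(t)$. An element of $G$ acts by such families composed with its coordinatewise action on $H$. In both cases $x^a-x^b\in C([0,1],\K(H))$. The constant functions contain an approximate unit of this algebra. So we can choose a positive contraction $e\in\K(H)$ such that, for the finitely many elements in question,
\begin{itemize}
\item $e$ and $f=(1-e^2)^{1/2}$ are almost invariant under the coordinatewise action and almost commute with all $x^a(t)$ and $x^b(t)$;
\item $fx^a(t)\approx fx^b(t)$ for all $t$.
\end{itemize}
The functions $ex^a(t)$ and $ex^b(t)$ are norm continuous. Comparing entries, we see that
\[ R=\begin{bmatrix}f&-e\\ e&f\end{bmatrix}:a_s\oplus b_t\to b_s\oplus a_t \]
almost intertwines whenever $\lvert s-t\rvert$ is small enough. Note that $R-1$ is compact. Take a fine partition $0=t_0<\dots<t_n=1$ and put
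\[ \cF=b_{t_1}\oplus a_{t_1}\oplus\dots\oplus b_{t_{n-1}}\oplus a_{t_{n-1}}\oplus b_{t_n}. \]
Applying $R$ to consecutive pairs of summands, we pass from $a_0\oplus\cF$ to
\[ b_0\oplus(a_{t_1}\oplus b_{t_1})\oplus\dots\oplus(a_{t_{n-1}}\oplus b_{t_{n-1}})\oplus a_{t_n}. \]
Applying $R$ to each bracket and the isomorphism $a_1\cong b_1$ to the last summand, we arrive at $b_0\oplus\cF$. Only two steps are involved, so the error does not grow with $n$.
\end{proof}

Let $\ph:B\to C^\infty$ be a unital homomorphism which is equivariant modulo $J$. A separable invariant subalgebra $D\subset J$ is \emph{adapted} to $\ph$ if $\ph(B)D\subset D$ and $D$ contains all $\beta_g(\ph(b))-\ph(\alpha_g(b))$. Every separable subset of $J$ lies in an adapted subalgebra.

\begin{lem}\label{embed}
Let $D$ be adapted to $\ph$ and let $\cF$ be a module over $D$. There is a linear map $V:\cF\to J$ such that
\[ V(\xi)^*V(\eta)=\langle\xi,\eta\rangle,\quad V(b\xi)=\ph(b)V(\xi),\quad V(g\xi)=\beta_g(V(\xi)),\quad DV(\xi)=0. \]
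\end{lem}
\begin{proof}
Let $h\in J$ be a positive contraction acting as a unit on $D$. We claim that there is $s\in J$ with
\begin{equation}\label{seed}
Ds=0,\qquad s^*\ph(b)\beta_g(s)=\delta_{g,1}\tau(b)h\quad(b\in B,\ g\in G).
\end{equation}
It suffices to achieve this approximately, for finitely many $b$ and for $g$ in a finite set $F\ni1$. Let $(f_i)_{i=1}^r$ be a partition of unity such that $B$ is trivial over the support $K_i$ of $f_i$. Theorem \ref{Bernoulli} gives $r$ projections in $M$, of constant non-zero trace and commuting with the image of $\ph(B)$, whose $F$-translates are all mutually orthogonal. By \eqref{unit} they lift to positive contractions $c_i\in C^\infty\cap\ph(B)'$ with $Dc_i=0$ whose $F$-translates are still mutually orthogonal.

Fix $i$ and $\ep>0$, and work in $(C|_{K_i})^\infty$. The trace of the fibre can be excised \cite[Proposition 2.3]{AAP}. That is, there is a positive element $a$ of norm one in the fibre with $\lVert a(b-\tau(b))a\rVert<\ep$ over $K_i$ for the given elements $b$. By Lemma \ref{indep} (1), the element $y=\ph((a-1+\ep)_+)c_i$ has constant trace $\delta>0$. Represent $y$ and $h$ by positive contractions $y_n$ and $h_n$. For large $n$, the element $(y_n-\delta/2)_+$ has trace at least $\delta/3$ on $K_i$, and so it is full. The tracial rank of $(h_n-\ep)_+$ is at most $\ep^{-2}\lVert h_n\rVert_2^2$, which tends to zero.

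In a unital nuclear $\cZ$-stable algebra, a positive element is Cuntz below any full positive element which has strictly larger rank in every tracial state \cite[Section 4]{R}. We therefore obtain $t_i$ in the closed right ideal generated by $y$ with $t_i^*t_i=(h-2\ep)_+$. Since $\lVert\ph(a)t_i-t_i\rVert\leq\ep$, we have $t_i^*\ph(b)t_i\approx\tau(b)h$. The element $f_i^{1/2}t_i$ extends by zero to an element of $\overline{c_iC^\infty}\cap J$. Then $s=\sum_if_i^{1/2}t_i$ is an approximate solution of \eqref{seed}, and the claim follows.

Apply the claim repeatedly to obtain $s_1,s_2,\dots$, each time enlarging the adapted algebra so that it contains the earlier $s_n$. Because $Ds_n=0$, we have $\beta_g(\ph(b))\beta_k(s_n)=\ph(\alpha_g(b))\beta_k(s_n)$. Hence
\[ V(\delta_{(g,n)}\otimes b\otimes d)=\ph(b)\beta_g(s_n)d \]
has the required properties for $\cF=\cH_D$. For general $\cF$, compose it with almost intertwining isometries $\cF\to\cH_D$ and apply the diagonal argument on a countable dense subset of $\cF$.
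\end{proof}

The map $V'(d,\xi)=d+V(\xi)$ on $D\oplus\cF$ preserves inner products. Sending the rank one operator defined by $\zeta,\zeta'$ to $V'(\zeta)V'(\zeta')^*$, we get an equivariant homomorphism
\begin{equation}\label{j}
j:\K(D\oplus\cF)\to J,\qquad j|_D=\id,\qquad j((\ph(b)\oplus b)k)=\ph(b)j(k).
\end{equation}

By a \emph{cocycle morphism} we mean a unital homomorphism $\ph:B\to C^\infty$ together with a $\beta$-cocycle $u$ in $1+J$ such that $\ph\circ\alpha_g=\Ad u_g\circ\beta_g\circ\ph$. For a large adapted $D$, let $D_{\ph,u}$ be the module $D$ with left action $\ph$ and $G$-action $d\mapsto u_g\beta_g(d)$. If $(\psi,v)$ is another cocycle morphism with $\psi\equiv\ph$ modulo $J$, the cycle $(D_{\ph,u},D_{\psi,v},1)$ defines a class
\[ [\ph,u;\psi,v]\in KK(B,J). \]
As usual for Cuntz pairs, these classes add when pairs are concatenated. They do not change when one member is conjugated by a unitary in $1+J$. Taking $B=C(X)$ and $v=1$, we get a class $[u]\in KK(C(X),J)$ of index zero for each cocycle $u$ in $1+J$.

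\begin{thm}\label{vanish}
Let $(\ph,u)$ be a cocycle morphism.
\begin{enumerate}
\item If $[\ph,u;\psi,v]=0$, there is a unitary $w\in1+J$ with $\psi=\Ad w\circ\ph$ and $v_g=wu_g\beta_g(w^*)$. In particular, $u$ is a coboundary in $1+J$ if $[u]=0$.
\item Every $x\in KK(B,J)$ of index zero equals $[\psi,v;\ph,u]$ for some $(\psi,v)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Choose an adapted $D$ over which the class vanishes. Lemma \ref{stable} gives an almost intertwining unitary $W\in1+\K(D\oplus\cH_D)$ from $D_{\ph,u}\oplus\cH_D$ to $D_{\psi,v}\oplus\cH_D$. Put $w=1+j(W-1)$. By \eqref{j},
\begin{align*}
w\ph(b)-\psi(b)w&=j\bigl(W(\ph(b)\oplus b)-(\psi(b)\oplus b)W\bigr),\\
wu_g-v_g\beta_g(w)&=j\bigl(W(u_g\oplus1)-(v_g\oplus1)g(W)\bigr),
\end{align*}
where $g(W)$ refers to the untwisted action. Both are small, and the diagonal argument applies.

(2) Represent $x$ over an adapted $D$ by a cycle $(\cE_0,\cE_1,T)$ with $T$ unitary. Apply Lemma \ref{embed} to $\cE_1$ and put
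\[ \psi(b)=\ph(b)+j(TbT^*-b),\qquad v_g=u_g+j(Tg(T)^*-1). \]
By \eqref{j} this is a cocycle morphism. Let $D'$ be adapted and contain $D$ and $V(\cE_1)$. The closed span $\mathcal N$ of $V(\cE_1)D'$ is isomorphic to $\cE_1\otimes_DD'$. It is invariant under both module structures on $D'$, and their differences lie in $\K(\mathcal N)$. So $\{f\in C([0,1],D')\mid f(1)\in\mathcal N\}$ is a homotopy from $(D'_{\psi,v},D'_{\ph,u},1)$ to a cycle isomorphic to $(\cE_0,\cE_1,T)\otimes_DD'$.
\end{proof}

\section{Invariants}

Let $\alpha$ be an action on an $A$-bundle $B$. Since the stabilizers in $X$ are torsion-free, $G$ acts freely and properly on $X\times E$. We put $X_G=(X\times E)/G$.

\begin{df}
We let $T_\alpha$ be the locally trivial bundle over $X_G$, with fibre $A$, obtained by pulling $B$ back to $X\times E$ and dividing by $G$.
\end{df}

A \emph{family} from $B$ to $D$ is a point-norm continuous map $z\mapsto\theta_z$ from $E$ to the homomorphisms $B\to D$ such that $\theta_{gz}=g\circ\theta_z\circ g^{-1}$. An equivariant homomorphism is a constant family. An isomorphism $T_\alpha\cong T_\beta$ over $X_G$ is the same as a family of isomorphisms $B\to C$. By Theorem \ref{BC} (1), a family has a class $[\theta]\in KK(B,D)$, which is homotopy invariant and compatible with composition. The same applies to other separable domains.

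\begin{lem}\label{invariance}
If $\alpha$ and $\beta$ are strongly cocycle conjugate, then $T_\alpha$ and $T_\beta$ are isomorphic over every compact subset of $X_G$.
\end{lem}
\begin{proof}
Let $\sigma,u,v_n$ be as in the definition, and let $L\subset E$ be a closed invariant set with $L/G$ compact. Choose $\chi\in C_c(L)_+$ with $\sum_g\chi(g^{-1}z)=1$, and put
\[ y(z)=\sum_g\chi(g^{-1}z)u_g\beta_g(v_n). \]
Then $y(gz)=u_g\beta_g(y(z))$. For large $n$, $y$ is close to $v_n$ on the support of $\chi$, and so it is invertible everywhere. If $w(z)$ is the unitary part of $y(z)$, then $\Ad w(z)^*\circ\sigma$ is an equivariant family over $L$.
\end{proof}

Let $\iota:C(X)\to B$ be the inclusion and let
\[ \widehat B=\{f\in C([0,1],B)\mid f(0)\in C(X),\ f(1)=0\} \]
be its mapping cone. It contains the suspension $SB$, and $\operatorname{ev}_0$ maps it onto $C(X)$.

\begin{lem}\label{cone}
The maps $KK_*(\widehat B,J)\to KK_*(\widehat B,C^\infty)$ and $\iota^*:KK(B,M)\to KK(C(X),M)$ are isomorphisms.
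\end{lem}
\begin{proof}
A finite subgroup $H\subset G$ acts freely on $X$. So taking fixed points identifies $KK^{H\ltimes X}$ with $KK$-theory over $X/H$ \cite{LG}, and $B^H$ is an $A$-bundle over $X/H$.

The algebra $\widehat B^H$ is nuclear and continuous over $X/H$. For such a first variable, $KK$-theory over $X/H$ agrees with $E$-theory \cite[Section 5]{DM}, and so it satisfies excision for every extension in the second variable. Given an equivariant extension, apply Theorem \ref{BC} (2) to the cone of the canonical map from the ideal to the mapping cone of the quotient map. It follows that $KK_*(\widehat B,\cdot)$ has long exact sequences for all extensions.

Both $\Aut(\cQ)$ and the space of unital endomorphisms of $\cQ$ are contractible \cite[Theorem 2.3]{DP}. Hence the bundle $B^H\otimes\cQ$ is trivial, and the inclusion of $C(X/H)\otimes\cQ$ in it is homotopic to an isomorphism. By Theorem \ref{BC} (2), $\widehat B\otimes\cQ$ is $KK$-equivalent to zero.

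Let $Y\subset M$ be separable and invariant. By Corollary \ref{tracial} (1), the inclusion factors equivariantly through $Y\otimes\cQ$. The map $KK_*(\widehat B,Y)\to KK_*(\widehat B,Y\otimes\cQ)$ factors through $KK_*(\widehat B\otimes\cQ,Y\otimes\cQ)=0$. Thus $KK_*(\widehat B,M)=0$, which implies both assertions.
\end{proof}

Let $\ph,\psi$ be unital families from $B$ to $C^\infty$. They agree on $C(X)$. We may therefore define a family from $\widehat B$ to $SC^\infty=C_0((-1,1),C^\infty)$ by sending $f$ to the function
\[ t\mapsto\begin{cases}\ph(f(t))&\text{if }t\geq0,\\ \psi(f(-t))&\text{if }t\leq0.\end{cases} \]
Denote its class by $\langle\ph,\psi\rangle$. By Lemma \ref{cone} it comes from a unique element of $KK(\widehat B,SJ)$. Restricting that element to $SB$, we obtain
\[ d(\ph,\psi)\in KK(SB,SJ)=KK(B,J). \]

\begin{lem}\label{additive}
The difference class has the following properties.
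\begin{enumerate}
\item $d(\ph,\psi)+d(\psi,\chi)=d(\ph,\chi)$ and $\iota^*d(\ph,\psi)=0$.
\item If $w$ is connected to $1$ through invariant unitaries of $C^\infty$, then $d(\Ad w\circ\ph,\ph)=0$.
\item If $\ph,\psi$ are equivariant homomorphisms which agree modulo $J$, then $d(\ph,\psi)=[\ph,1;\psi,1]$.
\end{enumerate}
\end{lem}
\begin{proof}
Classes of maps into a suspension are added by concatenation. In the concatenation representing $\langle\ph,\psi\rangle+\langle\psi,\chi\rangle$, the path $\psi(f(t))$ is traversed forwards and then backwards, and can be contracted. Also the map $SC(X)\to\widehat B$ is null-homotopic. This gives (1), and (2) follows from homotopy invariance.

In (3), the homomorphisms defining $\langle\ph,\psi\rangle$ and $\langle\psi,\psi\rangle=0$ agree modulo $SJ$. So their Cuntz pair is the element of $KK(\widehat B,SJ)$ used above. On $SB$ they coincide for $t\leq0$, and they are the suspensions of $\ph$ and $\psi$ for $t\geq0$.
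\end{proof}

Strong outerness places no restriction on the invariant. Let $\gamma$ be the Bernoulli shift of $G$ on $\bigotimes_G\cZ\cong\cZ$.

\begin{lem}\label{model}
For any action $\alpha$ on an $A$-bundle, $\alpha\otimes\gamma$ is strongly outer and $T_{\alpha\otimes\gamma}\cong T_\alpha$.
\end{lem}
\begin{proof}
A non-trivial permutation of tensor factors of $\cR$ is outer, and stays so after tensoring with any automorphism. Since $\Aut(\cZ)$ is contractible \cite[Theorem 2.3]{DP}, we have $T_{\alpha\otimes\gamma}\cong T_\alpha\otimes\cZ$. The algebra of $C_0$-sections of $T_\alpha$ is $\cZ$-stable, so its first factor embedding is approximately unitarily equivalent to an isomorphism \cite{TW}. This isomorphism is $C_0(X_G)$-linear.
\end{proof}

\section{Classification}

We keep the actions $\alpha$ on $B$ and $\beta$ on $C$, and begin with uniqueness.

\begin{prop}\label{unique}
Let $\ph,\psi:B\to C^\infty$ be equivariant unital homomorphisms with $d(\ph,\psi)=0$. Then $\psi=\Ad w\circ\ph$ for an invariant unitary $w\in C^\infty$.
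\end{prop}
\begin{proof}
An invariant symmetry in $M$ lifts to $e^{ih}$ with $h$ invariant and self-adjoint. By Corollary \ref{tracial} (3) and Lemma \ref{additive} (1), (2), we may therefore assume $\ph\equiv\psi$ modulo $J$. Now apply Lemma \ref{additive} (3) and Theorem \ref{vanish} (1).
\end{proof}

\begin{lem}\label{exist1}
If there is a family $\theta$ of isomorphisms $B\to C$, then there is a cocycle morphism from $B$ to $C^\infty$.
\end{lem}
\begin{proof}
Apply Corollary \ref{tracial} (2) to some $\theta_z$ and lift the unitary. We get a unital homomorphism $\ph:B\to C^\infty$ whose reduction $\bar\ph:B\to M$ is equivariant. Both $[\bar\ph]$ and $[\theta]$ restrict to the class of the unit map on $C(X)$. So they agree in $KK(B,M)$ by Lemma \ref{cone}. Choose a separable invariant $Y\subset C^\infty$, containing $C$ and $\ph(B)$, such that they agree over $\bar Y=Y/D$, where $D=Y\cap J$. Bars will denote reduction modulo $D$.

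Represent $[\theta]\in KK(B,Y)$ by a cycle $(\cE_0,\cE_1,T)$. Its index is $[1]$. Put $\cE=Y\oplus\cE_1$ and $\pi(b)=\ph(b)\oplus b$. The cycle $(\bar\cE_0,\bar\cE,(0,\bar T))$ has class $[\theta]-[\bar\ph]=0$. Add $\cH_Y$ to $\cE_0$ and $\cE_1$, apply Lemma \ref{stable} over $\bar Y$, and lift the compact perturbation. We obtain a compact perturbation $W:\cE_0\to\cE$ of $(0,T)$ such that $\bar W$ is an almost intertwining unitary.

Identify both Hilbert modules with $\ell^2(Y)$. The operators $W^*W-1$ and $WW^*-1$ are compact and vanish modulo $D$, so $W$ is unitary modulo $D\otimes\K$. Its index in $K_0(D)$ maps to $[1]-[1]=0$ in $K_0(Y)$. By Lemma \ref{indep} (4), the index vanishes after enlarging $Y$. Adding further copies of $\cH_Y$, we may thus assume that $W$ is unitary.

Now $b\mapsto WbW^*$ and $g\mapsto Wg(W)^*$ satisfy exactly the algebraic relations of a cocycle morphism. The operators $WbW^*-\pi(b)$ and $Wg(W)^*-1$ are compact, and they are small modulo $D$ for the prescribed $b$ and $g$. So they are close to elements $k(b)$ and $k_g$ of $\K(D\oplus\cE_1D)$. Take $j$ as in \eqref{j} for the module $\cE_1D$. The errors in the relations for
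\[ \ph(b)+j(k(b)),\qquad 1+j(k_g) \]
are the images under $j$ of the errors for $\pi(b)+k(b)$ and $1+k_g$, and so they are small. We can take $k(b)=0$ for $b\in C(X)$ and $\lVert k(b)\rVert\leq2\lVert b\rVert$ in general. The diagonal argument, applied on a countable dense invariant $*$-subalgebra of $B$ over $\mathbb{Q}[i]$, gives a cocycle morphism.
\end{proof}

\begin{prop}\label{exist2}
Let $\theta$ be a family of isomorphisms $B\to C$. There are isomorphisms $\ph_n:B\to C$ such that $\ph=(\ph_n)_n:B\to C^\infty$ is equivariant and $d(\ph,\theta)=0$.
\end{prop}
\begin{proof}
Let $(\ph',u)$ be given by Lemma \ref{exist1}, and let $[\ph',u]\in KK(B,C^\infty)$ be its class. The image of $[u]$ in $KK(C(X),C^\infty)$ is $\iota^*([\ph',u]-[\theta])$, which is killed by $\operatorname{ev}_0^*$. By Lemma \ref{cone}, $\operatorname{ev}_0^*[u]=0$ in $KK(\widehat B,J)$. The Puppe sequence gives $x\in KK(B,J)$ with $\iota^*x=-[u]$; in particular $x$ has index zero. We change $(\ph',u)$ by $x$, using Theorem \ref{vanish} (2). The new cocycle has class zero, so it is a coboundary in $1+J$. After conjugation we have an equivariant unital homomorphism $\ph''$.

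Next change $(\ph'',1)$ by $-d(\ph'',\theta)$. This element is killed by $\iota^*$, so it has index zero and the new cocycle is again a coboundary in $1+J$. After conjugation we have an equivariant $\ph$ with $[\ph,1;\ph'',1]=-d(\ph'',\theta)$. By Lemma \ref{additive}, $d(\ph,\theta)=0$.

Finally, forget the group action and evaluate families at a point $z\in E$. This gives $d(\ph,\theta_z)=0$ for the trivial group. Proposition \ref{unique}, applied to the trivial group, shows that $\ph=\Ad v\circ\theta_z$ for a unitary $v=(v_n)_n$. We take $\ph_n=\Ad v_n\circ\theta_z$ with each $v_n$ unitary.
\end{proof}

Suppose now that $\alpha$ is also strongly outer. Let $(\ph_n)$ and $(\psi_n)$ be given by Proposition \ref{exist2} for $\theta$ and $\theta^{-1}$.

\begin{lem}\label{compose}
Let $\Sigma\subset B$ and $F\subset G$ be finite and let $\ep>0$. For all sufficiently large $n$, and all $m$ sufficiently large depending on $n$, there is a unitary $w\in B$ with
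\[ \lVert w\psi_m(\ph_n(b))w^*-b\rVert<\ep,\qquad\lVert\alpha_g(w)-w\rVert<\ep\qquad(b\in\Sigma,\ g\in F). \]
\end{lem}
\begin{proof}
Suppose not. After reindexing $\ph$, which preserves the equation $d(\ph,\theta)=0$, the conclusion fails for every $n$ and arbitrarily large $m$. Choose a separable invariant $Y\subset C^\infty$ containing $C$ and $\ph(B)$, so large that $\langle\ph,\theta\rangle\in KK(\widehat B,SY)$ comes from an element of $KK(\widehat B,S(Y\cap J))$ which vanishes on $SB$. Choose increasing $m(n)$ for which the conclusion fails, so large that
\[ \Psi:C^\infty\to B^\infty,\qquad\Psi((y_n)_n)=(\psi_{m(n)}(y_n))_n \]
is equivariant on $Y$. Since $\Psi$ preserves $\lVert\cdot\rVert_2$, we get $d(\Psi\circ\ph,\Psi\circ\theta)=0$. The restriction of $\Psi$ to $C$ is a reindexing of $\psi$, so $d(\Psi|_C,\theta^{-1})=0$. Composing with $\theta$ gives $d(\Psi\circ\theta,\id)=0$. Hence $d(\Psi\circ\ph,\id)=0$, and Proposition \ref{unique} contradicts the choice of $m(n)$.
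\end{proof}

We can now prove the main results. The space $E$ can be chosen with $E/G$ compact when, for example, $G$ is virtually polycyclic or hyperbolic.

\begin{thm}\label{main1}
Let a countable group $G$ act amenably, with torsion-free stabilizers, on a compact metrizable space $X$. Let $A$ be a UHF algebra or, more generally, a unital separable $\cZ$-stable $C^*$-algebra with $A\otimes\cQ\cong\cQ$. For strongly outer actions $\alpha$ and $\beta$ on $A$-bundles over $X$, consider the following conditions.
\begin{enumerate}
\item $T_\alpha$ and $T_\beta$ are isomorphic over $X_G$.
\item $\alpha$ and $\beta$ are strongly cocycle conjugate.
\end{enumerate}
Then (1) implies (2). If $E/G$ is compact, the two conditions are equivalent.
\end{thm}
\begin{proof}
By Lemma \ref{invariance}, only the implication from (1) to (2) needs proof. Put $B_k=B$ for odd $k$ and $B_k=C$ for even $k$, and write $g$ for either action. Let finite sets $F_k$ increase to $G$. We construct finite sets $\Sigma_k\subset B_k$, isomorphisms $\chi_k:B_k\to B_{k+1}$ taken alternately from $(\ph_n)$ and $(\psi_n)$, and unitaries $U_k\in B_{k+1}$. We write
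\[ \sigma_k=\Ad U_k\circ\chi_k,\qquad u^k_g=U_kg(U_k^*). \]
Start with $\Sigma_0=\Sigma_1=\emptyset$, $\chi_1=\ph_1$ and $U_1=1$. Given the data up to $k$, let $\Sigma_{k+1}$ contain $\Sigma_{k-1}$, $\sigma_k(\Sigma_k)$, the elements $u^k_g$ for $g\in F_k$, and the first $k$ terms of a fixed dense sequence in $B_{k+1}$. Then choose $\chi_{k+1}$ so far out in its sequence that the following hold.
\begin{itemize}
\item There is a unitary $w_k\in B_k$ such that $\Ad w_k\circ\chi_{k+1}\circ\chi_k$ is within $2^{-k}$ of the identity on $\Sigma_k$, and $\lVert g(w_k)-w_k\rVert<2^{-k}$ for $g\in F_k$.
\item The index of $\chi_{k+1}$ is large enough to serve as $n$ in Lemma \ref{compose}, or in its analogue with $B$ and $C$ exchanged, for $\Sigma_{k+1}$, $F_{k+1}$ and $2^{-k-1}$.
\item $\lVert g(\chi_{k+1}(b))-\chi_{k+1}(g(b))\rVert<2^{-k}$ for $b\in\Sigma_{k+1}\cup\{U_k\}$ and $g\in F_k$.
\end{itemize}
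The first condition is trivial for $k=1$. Afterwards it can be met because of the second condition at the previous step.

Put $U_{k+1}=w_k\chi_{k+1}(U_k^*)$. Then $\sigma_{k+1}\circ\sigma_k=\Ad w_k\circ\chi_{k+1}\circ\chi_k$. By Elliott's intertwining argument, the maps $\sigma_k$ with odd $k$ converge pointwise to an isomorphism $\sigma:B\to C$. For $g\in F_k$, the element
\[ u^{k+1}_g=w_k\chi_{k+1}(U_k^*)g(\chi_{k+1}(U_k))g(w_k^*) \]
is within $2^{1-k}$ of
\[ w_k\chi_{k+1}(U_k^*g(U_k))w_k^*=\sigma_{k+1}(u^k_g)^*. \]
Using this twice, together with $u^k_g\in\Sigma_{k+1}$, we get $\lVert u^{k+2}_g-u^k_g\rVert<2^{2-k}$. So the coboundaries $u^k$ with odd $k$ converge to a $\beta$-cocycle $u$. The third condition gives $\sigma\circ\alpha_g=\Ad u_g\circ\beta_g\circ\sigma$.
\end{proof}

\begin{cor}\label{ssa}
Let $A$ be a UHF algebra of infinite type or the Jiang--Su algebra. Then any two strongly outer actions on $A$-bundles over the $G$-space $X$ are strongly cocycle conjugate.
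\end{cor}
\begin{proof}
The group $\Aut(A)$ is contractible \cite[Theorem 2.3]{DP}, so both bundles over $X_G$ are trivial.
\end{proof}

Thus each of these actions is cocycle conjugate to the tensor product of the action on $C(X)$ with the Bernoulli shift on $\bigotimes_GA$. When $X$ is a point, this cocycle conjugacy is contained in \cite[Corollary C]{G2}.

For a general UHF algebra $A$, put $\Pi=\prod_p\Z/p^{\zeta(p)}\Z$, where $p$ runs over the primes whose exponent $\zeta(p)$ in the supernatural number of $A$ is finite. K. Thomsen \cite{Th} showed that $\pi_k(\Aut(A))$ is $\Pi$ for odd $k$ and zero for even $k$. If $X_G$ has the homotopy type of a CW complex, we let $[\alpha]\in H^2(X_G;\Pi)$ be the primary obstruction to trivializing $T_\alpha$. Theorem \ref{main1} and obstruction theory give the following.

\begin{cor}\label{low}
Let $A$ be a UHF algebra. Suppose that $X_G$ is compact and homotopy equivalent to a CW complex of dimension at most three. Then strongly outer actions $\alpha$ and $\beta$ are strongly cocycle conjugate if and only if $[\alpha]=[\beta]$ in $H^2(X_G;\Pi)$.
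\end{cor}

This applies to every action of $\Z^2$ on a finite graph, and to the action of a closed hyperbolic surface group on its circle at infinity.

\begin{rem}
For $G=\Z^2$ and $X$ a point, $[\alpha]\in\Pi$ is the invariant of \cite{KM} up to sign. Indeed, let $\alpha_1,\alpha_2$ be the generators. Choose paths of unitaries $u_i(t)$, $t\geq0$, with $u_i(0)=1$ and $\Ad u_i(t)\circ\alpha_i\to\id$. The obstruction is the loop $\Ad x(t)$, where $x=u_1\alpha_1(u_2)(u_2\alpha_2(u_1))^*$. To find its $p$-component, one stops $x$ at a large time, returns to $1$ along a path almost commuting with a copy of $M_{p^{\zeta(p)}}$, and takes the class of the resulting loop in $K_0(A)/p^{\zeta(p)}K_0(A)$. The trace of $\dot xx^*$ vanishes, so only the return path contributes. Its contribution is the definition in \cite[Section 5]{KM}. Thus Corollary \ref{low} contains the completeness of the invariant proved in \cite[Theorem 6.5]{KM}.
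\end{rem}

\begin{rem}\label{limits}
Neither standing hypothesis on the action on $X$ can be omitted, even when $X$ is a point. For non-amenable groups, Corollary \ref{ssa} fails by \cite{GL}. For $G=\Z/2\Z$, the infinite tensor powers of $\Ad\operatorname{diag}(1,-1)$ and $\Ad\operatorname{diag}(1,1,1,-1)$ are strongly outer actions on $M_{2^\infty}$ whose crossed products have $K_0$-groups of ranks one and two.

We leave two questions open. When $E/G$ is not compact, we obtain the converse in Theorem \ref{main1} only over compact subsets of $X_G$. Also, Lemma \ref{model} realizes every bundle that comes from some action, but we do not determine whether every bundle over $X_G$ does.
\end{rem}

\bigskip

Finally we turn to cocycle conjugacy, which can change $T_\alpha$. Suppose that $G$ has a finite classifying complex. We may take $E$ to be the universal cover of a compact smooth manifold with boundary. For a $G$-algebra $D$ put
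\[ T(D)=\{f\in C(E,D)\mid f(gz)=g(f(z))\}. \]
Thus $T(B)$ is the section algebra of $T_\alpha$. Theorem \ref{BC} (1) and Morita invariance \cite{LG} identify $KK(C(X),D)$ with $K_0(T(D))$, and the index becomes evaluation at a point.

For a smooth projection $p\in M_n(T(C))$, the forms $(\tau\otimes\Tr)(p(dp)^{2j})$ are closed $G$-invariant $C(X)$-valued forms on $E$. By the transgression formula of Chern--Weil theory \cite{Kar}, they can be computed, up to differentials of invariant forms, from the curvature of any invariant connection on the module of $p$. We say that $p$ has \emph{trivial Chern character} if they are differentials of invariant forms for all $j\geq1$.

\begin{thm}\label{main2}
In the setting of Theorem \ref{main1}, suppose that $G$ has a finite classifying complex. For strongly outer actions $\alpha$ on $B$ and $\beta$ on $C$, the following conditions are equivalent.
\begin{enumerate}
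\item There is a smooth projection $p\in M_n(T(C))$, with trivial Chern character and with each $p(z)$ equivalent to $1_C$, such that $T(B)\cong pM_n(T(C))p$ over $X_G$.
\item $\alpha$ and $\beta$ are cocycle conjugate.
\end{enumerate}
\end{thm}
\begin{proof}
For a $\beta$-cocycle $u$ in $C$, put
\[ P_u=\{f\in C(E,C)\mid f(gz)=u_g\beta_g(f(z))\}. \]
This is a finitely generated projective $T(C)$-module, and $d$ is a flat connection on it. Its endomorphism algebra is the section algebra of $T_{\Ad u\circ\beta}$. So (2) implies (1). For the converse, by Theorem \ref{main1} it suffices to show that the module of $p$ is isomorphic to some $P_u$.

Let $N\subset M$ consist of the $\lVert\cdot\rVert_2$-limits of bounded sequences from $C$. This is the uniform tracial completion of the $\cZ$-stable algebra $C$. The trace identifies the ordered group $K_0(N)$ with $C(X,\R)$ \cite[Section 7]{CCE}, and $N$ has real rank zero and stable rank one \cite{ET}. We check that $K_1(N)=0$. Take mutually orthogonal projections $e_k$ of trace $2^{-k}$, $k\geq1$; they are full. Given $x\in K_1(N)$, choose unitaries $v_k\in e_kNe_k$ of class $(-1)^{k+1}x$. Each $v_k+v_{k+1}$ is connected to the unit of its corner. By \cite{L1}, it is a product of two exponentials $e^{ih}$ with $\lVert h\rVert\leq\pi$ in that corner. Grouping the terms in pairs and summing in $\lVert\cdot\rVert_2$, we see that both $\sum_{k\geq1}v_k$ and $e_1+\sum_{k\geq2}v_k$ are products of two exponentials. Hence $x=0$.

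We claim that $[p]=[1]$ in $K_0(T(N))$. Triangulate $E/G$ smoothly. Over the vertices, $p$ is trivial by assumption. Suppose that a stable trivialization is given over the $(k-1)$-skeleton. The obstruction to extending it is an invariant $k$-cochain $c$ with values in $\pi_{k-1}(U_\infty(N))=K_k(N)$. For odd $k$ this group is zero. For $k=2j$, extend the trivialization to a neighbourhood of the skeleton, smooth it, and choose an invariant connection which makes it parallel near the skeleton. The integral of the $j$-th Chern--Weil form over a $k$-cell is a fixed non-zero multiple of the value of $c$ in $C(X,\R)$, as one checks on Bott elements. This form is the differential of an invariant form, so $c$ is a coboundary by Stokes' theorem. Hence the trivialization extends after a change on the $(k-1)$-cells, and the claim follows by induction.

So $[p]-[1]$ lifts to the $K_0$-group of the mapping cone of $T(C)\to T(N)$. This cone maps to the cone of $T(C^\infty)\to T(M)$, whose $K_0$-group is $K_0(T(J))$. We obtain $y\in K_0(T(J))=KK(C(X),J)$ with image $[p]-[1]$ in $K_0(T(C^\infty))$. Every reindexing fixes $C$ and $N$ pointwise, and so it fixes $y$. The index of $y$ is zero by Lemma \ref{indep} (4). By Theorem \ref{vanish} with $B=C(X)$, we have $y=[v]$ for a cocycle $v$ in $1+J$, and all reindexings of $v$ are cohomologous.

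Represent $v_g$ by unitaries $v^{(l)}_g\in C$. It follows that, for any finite $F\subset G$ and $\ep>0$ and for all large $l$ and $m$, there is a unitary $w\in C$ with
\[ \lVert v^{(m)}_g-wv^{(l)}_g\beta_g(w^*)\rVert<\ep\qquad(g\in F). \]
We can therefore choose a subsequence $l(k)$ and unitaries $w_k$ such that $w_kv^{(l(k))}_g\beta_g(w_k^*)$ converges for every $g$. The limit is a cocycle $u$ in $C$ which is cohomologous to $v$ in $C^\infty$. Thus $[P_u]=[p]$ in $K_0(T(C^\infty))$.

The functor $T$ is exact, so there is a natural homomorphism $T(C^\infty)\to T(C)^\infty$. Since $K_0(T(C))\to K_0(T(C)^\infty)$ is injective, $[P_u]=[p]$ holds in $K_0(T(C))$. The algebra $T(C)$ is unital and $\cZ$-stable, and so it has cancellation of full projections \cite{J}. Hence the module of $p$ is isomorphic to $P_u$.
\end{proof}

\end{document}
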